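\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\calclayout

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Co}{\mathsf{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\inte}{int}

\title{Singular causal isomorphisms of continuous spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the causal order of a continuous spacetime does not determine its conformal structure, not even almost everywhere. In every dimension $n\ge3$ we construct two continuous globally hyperbolic spacetimes whose causal orders are isomorphic, although \emph{every} isomorphism between them maps a fixed compact set of positive volume to a null set. Both metrics can be taken uniformly close to any given smooth globally hyperbolic metric.

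Thus the Hawking--King--McCarthy--Malament correspondence fails for continuous metrics already at the level of null sets. The main tool is a convex integration theorem, which turns strongly boosted non-conformal diffeomorphisms into exact causal isomorphisms at the cost of a small change of the metrics.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and outline of results}

A \emph{causal isomorphism} between spacetimes $(M,g)$ and $(M',g')$ is a bijection $F:M\to M'$ such that
\begin{equation}\label{eq:iso}
p\le q\quad\Longleftrightarrow\quad F(p)\le' F(q),
\end{equation}
where $\le$ and $\le'$ are the causal relations. If the spacetimes are smooth, distinguishing and of dimension $n\ge 3$, then $F$ is a smooth conformal diffeomorphism. For Minkowski space this is the theorem of Alexandrov and Zeeman \cite{ale67,zee64}. The general case is due to Hawking--King--McCarthy \cite{hkm76} and Malament \cite{mal77}, and in the form \eqref{eq:iso} to Levichev \cite{lev87}. The result underlies causal set theory \cite{blms87}, and it is the reason why a causal order is commonly regarded as a substitute for a conformal class.

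Much of causality theory is now available for continuous metrics \cite{cg12,sae16,min19a} and in synthetic settings \cite{ks18,octet}, where conformal changes have recently been introduced as well \cite{mmsz25,bs26}. Braun and S\'alamo Candal \cite[\S1]{bs26} ask whether the correspondence between causal structure and conformal class persists in low regularity.

The closest results that we know of concern isometries. Braun \cite{bra26} proves that a locally bi-Lipschitz homeomorphism preserving the time separation of two strongly causal $C^{0,\alpha}$ metrics is a $C^{1,\alpha}$ isometry. Using an example of Calabi--Hartman \cite{ch70}, he also observes that a bi-Lipschitz isometry of merely continuous metrics may fail to be differentiable along a line. Related phenomena occur at the boundary of continuous spacetime extensions \cite{cs25}. One therefore cannot expect causal isomorphisms of continuous spacetimes to be $C^1$. In these examples, however, the map is conformal outside a null set. They leave open the natural form of the question: \emph{does the causal order determine the conformal structure almost everywhere?} In Riemannian signature the analogous statement is true, since a homeomorphism between continuous metrics which takes infinitesimal spheres to infinitesimal spheres is quasiconformal, and so preserves null sets \cite{vai71}.

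\medskip\noindent We answer the question in the negative in all dimensions $n\ge3$. We prove (1) that the causal order of a continuous globally hyperbolic spacetime does not even determine its null sets (Theorem \ref{thm:main}), (2) that the collapsed set can fill almost all of a cube (Theorem \ref{thm:cube}), and (3) an approximation theorem for causal homeomorphisms (Theorem \ref{thm:correction}), on which (1) and (2) rest.

\subsection{Singular causal isomorphisms}
Throughout the paper $n\ge3$. The causal relation of a continuous metric is defined by Lipschitz causal curves, see Section \ref{sec:spacetimes}.

\begin{thm}\label{thm:main}
Let $(M,g_0)$ be a smooth globally hyperbolic spacetime of dimension $n$, and let $O\subset M$ be open and non-empty. There exist continuous globally hyperbolic metrics $g,g'$ on $M$, equal to $g_0$ outside a compact subset of $O$ and as uniformly close to $g_0$ as we wish, and a compact set $E\subset O$ of positive volume, such that
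\begin{itemize}
\item[(1)] there is a causal isomorphism $(M,g)\to(M,g')$ which is the identity outside $O$;
\item[(2)] every causal isomorphism $(M,g)\to(M,g')$ maps $E$ to a null set.
\end{itemize}
\end{thm}

By (2), the failure cannot be repaired by choosing a better isomorphism. In the next statement $\tau$ is the time separation function, so that $\{\tau>0\}$ is the chronological relation in the sense of \cite{octet,bs26}.

\begin{cor}\label{cor:main}
Let $g,g'$ and $E$ be as in Theorem \ref{thm:main}. Every causal isomorphism $F:(M,g)\to(M,g')$ is a homeomorphism and satisfies $\tau(p,q)>0$ if and only if $\tau'(F(p),F(q))>0$. At almost every point of $E$ it has no invertible differential, and in particular it is not conformal there. No $C^1$ diffeomorphism $(M,g)\to(M,g')$ is conformal.
\end{cor}

On $\R^n$ we write $z=(z_1,z',z_n)$ with $z'\in\R^{n-2}$, and we use the Minkowski metric, its future cone and its boosts in the form
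\begin{gather*}
\eta(z,z)=-2z_1z_n+|z'|^2,\qquad \Co=\{z:\ z_1,z_n\ge0,\ |z'|^2\le 2z_1z_n\},\\
\Delta_s=\diag(s,1,\dots,1,s^{-1}),\quad s>0.
\end{gather*}
The symbol $|\cdot|$ stands for the Euclidean norm, the operator norm and Lebesgue measure.

\begin{thm}\label{thm:cube}
For every $\eps>0$ there exist causally isomorphic continuous globally hyperbolic metrics $g,g'$ on $\R^n$, equal to $\eta$ outside a compact set and with $|g-\eta|,|g'-\eta|\le\eps$, and a compact set $E\subset[0,1]^n$ with $|E|\ge1-\eps$, such that $|F(E)|=0$ for every causal isomorphism $F:(\R^n,g)\to(\R^n,g')$.
\end{thm}

\subsection{Correcting strongly boosted maps}\label{sec:intro-framed}
A \emph{frame} is a map $R:\R^n\to GL(n)$. It defines the metric $R^*\eta=\eta(R\,\cdot,R\,\cdot)$, with future cones $R(y)^{-1}\Co$. A positive diagonal matrix $D=\diag(d_1,\dots,d_n)$ is conformal for $\eta$ precisely when all the numbers
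\[
\beta_j(D)=\log\frac{d_j^2}{d_1d_n},\qquad 1<j<n,
\]
vanish.

\begin{defn}\label{def:framed}
A \emph{framed map} $(f,D,R,R')$ consists of a smooth diffeomorphism $f$ of $\R^n$, a smooth field $D$ of positive diagonal matrices, and smooth frames $R,R'$ such that
\begin{equation}\label{eq:framed}
R'(f(y))\,\ud f(y)=D(y)R(y),\qquad y\in\R^n.
\end{equation}
It has \emph{type} $(K,T,\Omega)$ if $\Omega\subset\R^n$ is bounded and open, $D$ is conformal outside a compact subset of $\Omega$, and on $\Omega$ we have
\[
\max_j|\beta_j(D)|\le\log K,\qquad d_1>T,\qquad d_n<T^{-1}.
\]
\end{defn}

In other words, $f$ may fail to be conformal, but only where it contains a large boost. A \emph{causal homeomorphism} is a homeomorphism which, together with its inverse, preserves causal paths (Section \ref{sec:paths}). In particular it is a causal isomorphism.

\begin{thm}\label{thm:correction}
There are constants $C_0,c>0$ depending only on $n$ with the following property. Let $(f,D,R,R')$ have type $(K,T,\Omega)$ with $K\ge2$ and $T\ge K^{C_0}$, and let $\eps>0$. Then there exist continuous frames $\bar R,\bar R'$ and a causal homeomorphism $F:(\R^n,\bar R^*\eta)\to(\R^n,(\bar R')^*\eta)$ such that
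\begin{itemize}
\item[(a)] $|F-f|\le\eps$, $\ |\bar RR^{-1}-I|\le T^{-c}$ and $|\bar R'(R')^{-1}-I|\le T^{-c}$;
\item[(b)] $F=f$ and $\bar R=R$ outside a compact set $\Gamma\subset\Omega$, and $\bar R'=R'$ outside $f(\Gamma)$;
\item[(c)] $\bar R$ and $\bar R'$ are smooth outside a compact null set.
\end{itemize}
\end{thm}

The proof is a convex integration in the tradition of Nash, Kuiper and Gromov \cite{nas54,kui55,gro86}. Each stage makes the map conformal outside a union of thin slabs, inside which the boost becomes as large as we like. The difficulty is that the derivatives of the approximating maps blow up, so that uniform convergence of the metrics does not by itself control the image of a null curve. We overcome this by distributing the change of the metrics unevenly. At even stages we disturb the source cones very little, which shows that $F$ preserves causal paths. At odd stages we spare the target cones, which gives the same for $F^{-1}$.

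\subsection{Remarks}
Homeomorphisms which collapse sets of positive measure are known in the theory of Sobolev maps \cite{hen11}, where they have also been obtained by convex integration \cite{fmo18}. Corrugations in Lorentzian targets have been used to construct conformal spacelike embeddings \cite{bou24}. In those problems the metrics are fixed and there is no order to preserve.

We obtain no explicit modulus of continuity for $g$ and $g'$, and we do not claim that they are free of causal bubbles \cite{cg12}. Accordingly, our statements concern $\le$ and $\{\tau>0\}$, and not the possibly smaller relations defined by timelike curves. Finally, the isomorphisms do not preserve volume, so there is no conflict with the reconstruction of a spacetime from order \emph{and} volume \cite{bra25}.

\subsection*{Organization of the paper}
Section \ref{sec:background} contains background on continuous spacetimes, a removability lemma, and a local invariant of the causal order. In Section \ref{sec:corrugation} we describe a single corrugation, using an identity recorded in Appendix \ref{sec:gauss}. Theorem \ref{thm:correction} is proved in Section \ref{sec:correction}. In Section \ref{sec:construction} we apply it on a Cantor family of cubes and prove Theorems \ref{thm:main} and \ref{thm:cube} and Corollary \ref{cor:main}.

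\section{Background}\label{sec:background}

\subsection{Continuous spacetimes}\label{sec:spacetimes}
A continuous spacetime is a connected smooth manifold with a continuous time-oriented Lorentzian metric. Let $C_p$ be the closed future cone at $p$. A causal curve is a Lipschitz curve with $\dot\gamma\in C_\gamma$ a.e., and $p\le q$ means that such a curve, possibly constant, runs from $p$ to $q$. The time separation $\tau(p,q)$ is the supremum of the Lorentzian lengths of these curves, and is $0$ if there are none. We write $J(p,q)=\{x:p\le x\le q\}$.

The spacetime is \emph{globally hyperbolic} if no compact set contains an inextendible causal curve and all diamonds $J(p,q)$ are compact. We use the following facts from \cite{sae16}, see also \cite{min19a}. In a globally hyperbolic spacetime $\le$ is a closed partial order. Global hyperbolicity is preserved when the cones are narrowed, and every globally hyperbolic metric admits another one with strictly wider cones. Hence sufficiently small continuous perturbations of a globally hyperbolic metric, supported in a fixed compact set, are globally hyperbolic.

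\begin{lemma}\label{lem:homeo}
In a continuous globally hyperbolic spacetime every point has a neighbourhood basis of diamonds, and $\tau(p,q)>0$ if and only if $\inte J(p,q)\neq\varnothing$. Every causal isomorphism between two such spacetimes is a homeomorphism.
\end{lemma}
\begin{proof}
Let $p_k^\pm$ tend monotonically to $p$, from the future and from the past, along a smooth timelike curve. The diamonds $W_k=J(p_k^-,p_k^+)$ are decreasing compact neighbourhoods of $p$. Their intersection is $\{p\}$ because $\le$ is a closed partial order, so they form a basis at $p$. If $F$ is a causal isomorphism, the sets $F(W_k)$ are diamonds. They are thus compact and decrease to $\{F(p)\}$, which shows that $F$ is continuous at $p$. The same applies to $F^{-1}$.

If $J(p,q)$ has interior points, it contains a timelike segment, so $\tau(p,q)>0$. Conversely, if $\tau(p,q)>0$, some causal curve $\gamma$ from $p$ to $q$ has a timelike derivative at an interior parameter $s$. For small $h>0$ the coordinate midpoint of $\gamma(s)$ and $\gamma(s+h)$ is then an interior point of $J(\gamma(s),\gamma(s+h))\subset J(p,q)$.
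\end{proof}

\subsection{Causal paths and removable sets}\label{sec:paths}
A \emph{causal path} is a continuous monotone reparametrization of a causal curve. Being a causal path, and hence being a causal homeomorphism, is a local property. Consider a continuous metric on an open subset of $\R^n$. We call a covector $\omega$ \emph{positive at $y$} if $\omega>0$ on $C_y\setminus\{0\}$. This is an open condition on $(y,\omega)$.

\begin{lemma}\label{lem:criterion}
A continuous path $\gamma:[a,b]\to\R^n$ is causal if and only if, for every $s$ and every rational covector $\omega$ which is positive at $\gamma(s)$, the function $\omega\circ\gamma$ is non-decreasing near $s$.
\end{lemma}
\begin{proof}
Necessity is clear. For sufficiency, note that the rational covectors positive at $\gamma(s)$ contain a basis. Hence $\gamma$ is rectifiable, and we may parametrize it by arc length. At a point of differentiability we get $\omega(\dot\gamma)\ge0$ for all rational $\omega$ positive at that point. These are dense in the dual cone, so $\dot\gamma\in C_\gamma$.
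\end{proof}

A \emph{rational hyperplane} is a set $\{\omega=r\}$ with $\omega\ne0$ a rational covector and $r\in\Q$. The next lemma applies to sets of positive measure; compare the metrically removable sets of \cite{kkr19}.

\begin{lemma}\label{lem:removable}
Let $g,g'$ be continuous metrics on $\R^n$, let $f$ be a homeomorphism of $\R^n$, and let $E$ be a closed set such that neither $E$ nor $f(E)$ meets a rational hyperplane. If $f$ is a causal homeomorphism from $(\R^n\setminus E,g)$ to $(\R^n\setminus f(E),g')$, then it is one from $(\R^n,g)$ to $(\R^n,g')$.
\end{lemma}
\begin{proof}
Let $\gamma$ be $g$-causal, and let $\omega$ be rational and $g'$-positive along $f\circ\gamma|_{[s_1,s_2]}$. Set $u=\omega\circ f\circ\gamma$. If $u(s)\in\Q$, then $\gamma(s)\notin E$, so $u$ is non-decreasing near $s$. If we had $u(s_1)>r>u(s_2)$ with $r\in\Q$, this would fail at the last $s\in[s_1,s_2]$ with $u(s)=r$. Thus $u(s_1)\le u(s_2)$, and $f\circ\gamma$ is causal by Lemma \ref{lem:criterion}. The argument for $f^{-1}$ is the same.
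\end{proof}

\subsection{Tame points}\label{sec:tame}
To control all causal isomorphisms at once we need an invariant of the order.

\begin{defn}
A point of a continuous globally hyperbolic spacetime is \emph{tame} if it has a neighbourhood $W$ such that every diamond $J(p,q)$ with $p,q\in W$ and with empty interior is totally ordered.
\end{defn}

Tameness does not depend on the time orientation. By Lemma \ref{lem:homeo}, causal isomorphisms preserve it in both directions.

Choose orthonormal coordinates $(t,x)\in\R\times\R^{n-1}$ with $\eta=-\ud t^2+|\ud x|^2$. A smooth metric on a ball $B\subset\R^n$ is a \emph{marker} if there are $p,q\in B$ such that
\begin{itemize}
\item every Lipschitz curve in $\R^n$ from $p$ to $q$ with $|\dot x|\le2\dot t$ stays in $B$, and
\item the diamond $J(p,q)$, computed in $B$, has empty interior and is not totally ordered.
\end{itemize}

\begin{lemma}\label{lem:marker}
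Every ball $B$ carries markers which are arbitrarily uniformly close to $\eta$ and equal to $\eta$ outside a compact subset of $B$.
\end{lemma}
\begin{proof}
Let $\phi\ge0$ be a small, non-zero, smooth radial function supported in the unit ball of $\R^{n-1}$, and put $h=(1+\phi)^2|\ud x|^2$. Let $e\perp e'$ be unit vectors and $\varrho\ge2$. A curve from $-\varrho e$ to $\varrho e$ inside the axis $\R e$ has $h$-length at least $2\varrho+\int\phi(se)\,\ud s$. The broken line through $2e'$ misses the unit ball and has length at most $2\varrho+4/\varrho$. For large $\varrho$, a minimizing geodesic between $\pm\varrho e$ therefore leaves the axis, and reflection in the axis gives a second one. Let $l$ be their length.

In the metric $-\ud t^2+h$, the diamond of $p=(0,-\varrho e)$ and $q=(l,\varrho e)$ is the union of the null lifts of the minimizers. It lies in the graph $t=d_h(-\varrho e,x)$, so it has empty interior. It contains two points with the same value of $t$, so it is not totally ordered. Now multiply $\phi$ by a compactly supported cutoff in $t$ which equals $1$ on $[0,l]$, and rescale and translate so that everything takes place well inside $B$.
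\end{proof}

\begin{lemma}\label{lem:tame}
Let $y$ be a point of a continuous globally hyperbolic spacetime.
\begin{itemize}
\item[(a)] If the metric is smooth near $y$, then $y$ is tame.
\item[(b)] Suppose that, in a chart around $y$, all future causal vectors satisfy $|\dot x|\le2\dot t$ and every neighbourhood of $y$ contains a ball on which the metric is a marker. Then $y$ is not tame.
\end{itemize}
\end{lemma}
\begin{proof}
(a) By Lemma \ref{lem:homeo} there is a diamond $W$ which is a neighbourhood of $y$ and lies in a convex normal neighbourhood. Causal curves between $p,q\in W$ stay in $W$. If $J(p,q)$ has empty interior, none of them is timelike. By smooth causality theory \cite{min19b}, each is then a reparametrization of the unique geodesic from $p$ to $q$, so $J(p,q)$ is totally ordered.

(b) Let $W$ be a diamond neighbourhood of $y$ inside the chart, and let $B\subset W$ carry a marker with points $p,q$. Causal curves from $p$ to $q$ stay in $W$, and hence in $B$. So $J(p,q)$ and its order may be computed in $B$.
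\end{proof}

\section{Corrugating a framed map}\label{sec:corrugation}

From now on $C$ denotes constants depending only on $n$, which may change from line to line. We always have $K\ge2$, so that factors of $C$ can be absorbed in $K^C$. The standard bases of vectors and covectors are $(e_j)$ and $(e^j)$. Two framed maps \emph{agree outside} a set $\Gamma$ if their entries $f,D,R$ agree outside $\Gamma$ and their target frames agree outside $f(\Gamma)$.

The following lemma multiplies one middle entry of $D$ by a prescribed factor, except on a small set where the boost becomes large. It is essential that the bounds in (b) do not depend on $\ell$.

\begin{lemma}\label{lem:corrugation}
Let $(f,D,R,R')$ be a framed map, $Q$ an open cube and $1<i<n$. Let $\zeta$ be a constant covector such that the components $\xi_1,\xi_i,\xi_n$ of $\xi=\zeta R^{-1}$ vanish nowhere on $Q$. Let $\sigma\in C_c^\infty(Q)$ with $|\sigma|\le\log K$, let $0<\ell<1/4$, and let $\eps>0$. Then there exist a framed map $(\tilde f,\tilde D,\tilde R,\tilde R')$, agreeing with the given one outside a compact subset of $Q$, and a compact set $S\subset Q$ with $|S|\le2\ell|Q|$, such that the following hold on $Q$.
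\begin{itemize}
\item[(a)] We have $\tilde d_1=ad_1$, $\tilde d_i=\rho d_i$, $\tilde d_n=d_n/(a\rho)$, and $\tilde d_j=d_j$ for all other $j$, where
\[
a\ge\frac1{5K},\qquad \frac1K\le\rho\le K,\qquad \rho=e^\sigma\text{ off }S,\qquad a\ge\frac1{10K\ell}\text{ on }S.
\]
\item[(b)] We have $|\tilde RR^{-1}-U|\le\eps$ and $|(R'(\tilde R')^{-1})\circ\tilde f-DLD^{-1}|\le\eps$, where $U$ is upper and $L$ is lower unipotent. Their only non-zero off-diagonal entries are
\begin{align*}
|U_{jl}|&\le K^C|\xi_l/\xi_j|,\qquad j\in\{1,i\},\ l>j,\\
|L_{lj}|&\le K^C|\xi_j/\xi_l|,\qquad l\in\{i,n\},\ j<l.
\end{align*}
\item[(c)] The quantities $|\tilde f-f|$ and $|\det\ud\tilde f-\det\ud f|$ are at most $\eps$. Moreover $|\tilde f^{-1}-f^{-1}|\le\eps$ on $\R^n$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose smooth $1$-periodic functions $B\ge0$ and $\varphi\ge1/2$ of mean one, with $B$ supported in $[0,\ell]+\Z$ and $\varphi\ge1/(4\ell)$ on $[0,\ell]$. Then $A=(2KB+\varphi)/(2K+1)$ has mean one, and
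\[
A\ge\frac1{5K},\qquad B\le\Big(1+\frac1{2K}\Big)A,\qquad A\ge\frac1{10K\ell}\ \text{ on }[0,\ell].
\]
Let $\chi\in C_c^\infty(Q;[0,1])$ equal $1$ on $\spt\sigma$, and set
\[
a(y,\theta)=1+\chi(y)(A(\theta)-1),\qquad b(y,\theta)=e^{\sigma(y)}a(y,\theta)+(1-e^{\sigma(y)})B(\theta).
\]
Both functions have mean one in $\theta$ and equal $1$ where $\chi=0$. Also $a\ge1/(5K)$.

We claim that $\rho=b/a$ lies in $[1/K,K]$. Where $\sigma=0$ we have $\rho=1$, and elsewhere $a=A$. If $\sigma>0$, then
\[
K\ge e^\sigma\ge\rho\ge e^\sigma-(e^\sigma-1)\Big(1+\frac1{2K}\Big)\ge\frac12 .
\]
If $\sigma<0$, then $1/K\le e^\sigma\le\rho\le2$. This proves the claim.

The vector
\[
w(y,\theta)=\frac{a-1}{\xi_1}e_1+\frac{b-a}{\xi_i}e_i+\frac{1-b}{\xi_n}e_n
\]
has mean zero in $\theta$. Hence $W(y,\theta)=\int_0^\theta w(y,\theta')\,\ud\theta'$ is periodic in $\theta$, and it is compactly supported in $y\in Q$. For large $N$ define
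\[
\tilde f(y)=f(y)+\frac1N\,R'(f(y))^{-1}D(y)\,W(y,N\zeta(y)).
\]
From now on $a,b,\rho,w$ are evaluated at $\theta=N\zeta(y)$. Since $\zeta=\xi R$, we get from \eqref{eq:framed} that
\begin{equation}\label{eq:diff}
R'(f(y))\,\ud\tilde f(y)=D(I+w\otimes\xi)R+O(1/N),
\end{equation}
where the error vanishes outside $\spt\chi$.

The partial sums $\pi_j=1+\sum_{l\le j}w_l\xi_l$ equal $a$ for $1\le j<i$, equal $b$ for $i\le j<n$, and equal $1$ for $j=n$. By Lemma \ref{lem:gauss}, $I+w\otimes\xi=L\Theta U$, where $\Theta$ is diagonal with entries $a$, $\rho$, $1/(a\rho)$ in the places $1,i,n$ and $1$ elsewhere. The same lemma gives the bounds for $L$ and $U$, because
\[
\frac{|w_j\xi_j|}{\pi_l}\le\frac{1+a+b}{\min\{a,b\}}\le K^C\qquad\text{for all $j$ and all } l<n.
\]
As $\det\Theta=1$, \eqref{eq:diff} shows that $\det\ud\tilde f=\det\ud f+O(1/N)$. For large $N$, the map $\tilde f$ is thus a local diffeomorphism equal to $f$ outside a compact set. It is then a covering of $\R^n$, and hence a diffeomorphism. Claim (c) follows.

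We may write the right-hand side of \eqref{eq:diff} as $(DLD^{-1})(D\Theta)\tilde R$ with a smooth frame $\tilde R=UR+O(1/N)$. Put $\tilde D=D\Theta$, and define $\tilde R'$ by
\[
\tilde R'(\tilde f(y))=(DL^{-1}D^{-1})(y)\,R'(f(y)).
\]
Then \eqref{eq:framed} holds for the new quadruple, and (b) holds for large $N$. Finally, let $S=\{y\in\spt\sigma:N\zeta(y)\in[0,\ell]+\Z\}$. Then $|S|\le2\ell|Q|$ for large $N$. Off $S$ we have $\sigma=0$ or $B=0$, so $\rho=e^\sigma$. On $S$ we have $a=A\ge1/(10K\ell)$. This proves (a).
\end{proof}

\section{From framed maps to causal homeomorphisms}\label{sec:correction}

\subsection{One stage}
Set $m=2^n(n-2)$. A stage consists of $m$ rounds of corrugations. Part (c) below says that the \emph{old} map almost respects the \emph{new} source cones, with an error which does not involve the size of $D$.

\begin{prop}\label{prop:stage}
There is $C_0=C_0(n)$ with the following property. Let $(f,D,R,R')$ have type $(K,T,\Omega)$ with $K\ge2$ and $T\ge K^{C_0}$, and put $\mu=T^{-1/(8m)}$. For all $\tilde T>1$ and $\eps>0$ there is a framed map $(\tilde f,\tilde D,\tilde R,\tilde R')$ of type $(K^{3m+1},\tilde T,\tilde\Omega)$, with $\tilde\Omega\Subset\Omega$, which agrees with the given one outside a compact subset of $\Omega$ and satisfies
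\begin{itemize}
\item[(a)] $|\tilde f-f|$, $|\tilde f^{-1}-f^{-1}|$, $|\tilde\Omega|$ and $|\tilde f(\tilde\Omega)|$ are at most $\eps$;
\item[(b)] $|\tilde RR^{-1}-I|\le\mu$ and $|\tilde R'(R')^{-1}-I|\le\mu$;
\item[(c)] $\dist(DR\tilde R^{-1}z,\Co)\le\mu|z|$ for all $z\in\Co$, at every point of $\R^n$.
\end{itemize}
\end{prop}

\begin{proof}
In this proof $d_j$ and $\beta_j=\beta_j(D)$ always refer to the given map. Put $\delta=T^{-1/(4m)}=\mu^2$. By taking $C_0$ large, we ensure that each of the finitely many quantities of the form $K^C\delta$ below is at most $\mu/100$.

\emph{Step 1: the corrugations.} For $1<j<n$ let
\[
\sigma_j=-\frac12\beta_j+\frac1{2n}\sum_{1<l<n}\beta_l.
\]
These functions are compactly supported in $\Omega$, and
\begin{equation}\label{eq:sigma}
|\sigma_j|\le\log K,\qquad \beta_j+2\sigma_j+\sum_{1<l<n}\sigma_l=0.
\end{equation}
Fix a compact neighbourhood $\Gamma\subset\Omega$ of their supports. For small $r$, cover the supports by open cubes $Q_\alpha\subset\Gamma$ of side $2r$ with centres $y_\alpha\in r\Z^n$. According to the parities of the coordinates of $y_\alpha/r$, the cubes fall into $2^n$ families of pairwise disjoint cubes. Choose $\chi_\alpha\in C_c^\infty(Q_\alpha;[0,1])$ with $\sum_\alpha\chi_\alpha=1$ on the supports.

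Enumerate by $q=1,\dots,m$ the pairs consisting of a family and an index $1<i<n$. On $\Omega$ define
\[
s_q=\delta^{m+1-q}d_1^{-1/2}\quad(1\le q\le m+1),\qquad \omega_q=e^1+s_qe^i+s_q^2e^n\quad(1\le q\le m),
\]
where $i$ is the index belonging to $q$. In round $q$ we apply Lemma \ref{lem:corrugation} to the current framed map on each cube $Q_\alpha$ of the corresponding family, with the index $i$ and with
\[
\sigma=\chi_\alpha\sigma_i,\qquad\zeta=\omega_q(y_\alpha)R(y_\alpha).
\]
The hypothesis on $\xi$ is verified in Step 2. The parameter $\ell$ is the same in all rounds and is fixed in Step 4. Let $D_q,R_q$ be the data after round $q$, with $D_0=D$ and $R_0=R$. Let $U_q,L_q$ be the matrices of round $q$, extended by $I$ outside the cubes.

We write $o(1)$ for errors which can be made uniformly as small as we like, independently of $\ell$, by taking $r$ and the tolerances in Lemma \ref{lem:corrugation} small. They are supported in $\Gamma$, where $D$ and $s_q^{\pm1}$ are bounded. Thus they remain $o(1)$ after multiplication by these quantities. In particular $\zeta R^{-1}=\omega_q+o(1)$ on $Q_\alpha$.

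\emph{Step 2: the source frame.} Call a matrix $X$ \emph{$s$-small} if $|\Delta_s^{-1}X\Delta_s-I|\le K^C\delta$. Products of at most $m$ such matrices, and their inverses, are again $s$-small with a larger $C$. We prove by induction on $q$ that
\begin{equation}\label{eq:induction}
U_q\text{ is $s_{q'}$-small for all }q'>q,\qquad R_qR^{-1}=U_q\cdots U_1+o(1).
\end{equation}
Suppose that this holds for the rounds before $q$. Then $R_{q-1}R^{-1}$ is $s_q$-small. The covector used in round $q$ is
\[
\xi=\zeta R_{q-1}^{-1}=(\omega_q+o(1))(R_{q-1}R^{-1})^{-1}.
\]
Since $s_q^{-1}\omega_q\Delta_{s_q}=e^1+e^i+e^n$, it satisfies $|s_q^{-1}\xi\Delta_{s_q}-(e^1+e^i+e^n)|\le K^C\delta$. Hence
\begin{equation}\label{eq:xi}
\xi_1,\ \frac{\xi_i}{s_q},\ \frac{\xi_n}{s_q^2}\in\Big[\frac12,2\Big],\qquad |\xi_j|\le K^C\delta s_q\quad\text{for }j\notin\{1,i,n\}.
\end{equation}
So Lemma \ref{lem:corrugation} applies. For $1<l<n$ it gives
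\[
|(U_q)_{1l}|,\ |(U_q)_{in}|\le K^Cs_q,\qquad |(U_q)_{1n}|\le K^Cs_q^2,\qquad |(U_q)_{il}|\le K^C\delta\ \text{ if }l>i.
\]
Conjugation by $\Delta_{s_{q'}}$ divides these entries by $s_{q'}$, $s_{q'}^2$ and $1$, respectively. As $s_q\le\delta s_{q'}$, this proves \eqref{eq:induction}. Since $s_q\le\delta$, we also have $|U_q-I|\le K^C\delta$, and the first estimate in (b) follows.

\emph{Step 3: the target frame.} Put $\lambda=\sqrt{d_1d_n}$. By Lemma \ref{lem:corrugation}(a), the entries $\hat d_j$ of $D_{q-1}$ satisfy
\[
\hat d_1\ge K^{-C}d_1,\qquad\hat d_n\le K^Cd_n,\qquad K^{-C}\lambda\le\hat d_j\le K^C\lambda\quad(1<j<n).
\]
Let $\vartheta=s_q^{-1}\sqrt{d_n/d_1}$, and note that $\vartheta\le\delta^{-m}\sqrt{d_n}\le T^{-1/4}\le\delta$. The $(l,j)$ entry of $D_{q-1}L_qD_{q-1}^{-1}$ is $(L_q)_{lj}\hat d_l/\hat d_j$. By \eqref{eq:xi} and Lemma \ref{lem:corrugation}(b), its absolute value is at most
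\begin{itemize}
\item $K^C\vartheta$ in the places $(i,1)$ and $(n,j)$ with $1<j<n$,
\item $K^C\vartheta^2$ in the place $(n,1)$,
\item $K^C\delta$ in the places $(i,j)$ with $1<j<i$.
\end{itemize}
Each round therefore multiplies the target frame on the left by a matrix within $K^C\delta$ of $I$. This gives the second estimate in (b).

\emph{Step 4: the new type.} A corrugation with index $i$ adds $3\log\rho$ to $\beta_i$ and $\log\rho$ to each other $\beta_j$. Hence $|\beta_j(D_m)|\le(3m+1)\log K$. Let $S$ be the union of the exceptional sets of all corrugations. It is compact, and $|S|\le2m\ell|\Omega|$. Outside $S$ we have $\log\rho=\chi_\alpha\sigma_i$ in each corrugation, so $D_m$ is conformal there by \eqref{eq:sigma}. On $S$, the first entry of $D_m$ is at least $K^{-C}\ell^{-1}$ and the last entry is at most $K^C\ell$.

Choose $\ell$ small, and let $\tilde\Omega\Subset\Omega$ be a small open neighbourhood of $S$. Then the final framed map has the required type. Claim (a) follows from Lemma \ref{lem:corrugation}(c), which also bounds $|\det\ud\tilde f|$ on $\Omega$ independently of $\ell$.

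\emph{Step 5: proof of} (c). Outside $\Omega$ we have $\tilde R=R$ and $D\Co=\Co$, so there is nothing to prove. At a point of $\Omega$ put $s=s_{m+1}=d_1^{-1/2}$. By \eqref{eq:induction},
\[
R\tilde R^{-1}=\Delta_sV\Delta_s^{-1}+o(1),
\]
where $V$ is upper unipotent and $|V-I|\le\kappa:=K^C\delta\le1/8$. Let $z\in\Co$, $v=\Delta_s^{-1}z\in\Co$ and $u=Vv$. Using $|v'|^2\le2v_1v_n$ and $|v'|\le v_1+v_n$, we find
\[
u_n=v_n,\qquad u_1\ge\tfrac12v_1-2\kappa v_n,\qquad |u'|^2\le6v_1v_n+2\kappa v_n^2.
\]
The vector $u^+=u+3\kappa v_ne_1+10Kv_ne_n$ thus has $u_1^+\ge\frac12v_1+\kappa v_n$ and
\[
K|u'|^2\le12Kv_nu_1^+\le2u_1^+u_n^+.
\]
Since $d_j^2\le Kd_1d_n$ for $1<j<n$, it follows that $D\Delta_su^+\in\Co$. Finally, $v_n=sz_n$ and $d_1s^2=1$ give
\[
D\Delta_s(u^+-u)=z_n(3\kappa e_1+10Kd_ne_n).
\]
Therefore $\dist(DR\tilde R^{-1}z,\Co)\le(3\kappa+10K/T+o(1))|z|\le\mu|z|$.
\end{proof}

\subsection{Passing to the limit}
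Let $\Sigma$ be the linear map interchanging $e_1$ and $e_n$ and fixing the other basis vectors. It preserves $\eta$ and $\Co$. If $(f,D,R,R')$ has type $(K,T,\Omega)$, then its \emph{inverse}
\[
\big(f^{-1},\ \Sigma(D\circ f^{-1})^{-1}\Sigma,\ \Sigma R',\ \Sigma R\big)
\]
is a framed map of type $(K,T,f(\Omega))$. It defines the same two cone fields, with their roles exchanged.

\begin{proof}[Proof of Theorem \ref{thm:correction}]
Starting from the given map, we construct framed maps $(f_k,D_k,R_k,R_k')$ of type $(K_k,T_k,\Omega_k)$, $k\ge0$. For even $k$ we apply Proposition \ref{prop:stage} to the $k$th map. For odd $k$ we apply it to the inverse and invert the result. We use the tolerance $2^{-k-1}\eps$.

Write $\mu_k=T_k^{-1/(8m)}$. After enlarging $C_0$ we have $\mu_0\le1/16$. The number $K_{k+1}=K_k^{3m+1}$ is known in advance, so we can choose $T_{k+1}\ge K_{k+1}^{C_0}$ so large that
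\begin{equation}\label{eq:mu}
8\mu_{k+1}\Big(1+\sup_{\Omega_k}\big(|D_k|+|D_k^{-1}|\big)\Big)\le\mu_k.
\end{equation}
Both $f_k$ and $f_k^{-1}$ converge uniformly, so $F=\lim f_k$ is a homeomorphism. By Proposition \ref{prop:stage}(b), the frames converge uniformly to continuous frames $\bar R,\bar R'$, and
\[
|\bar RR_k^{-1}-I|,\quad|R_k\bar R^{-1}-I|,\quad|\bar R'(R_k')^{-1}-I|,\quad|R_k'(\bar R')^{-1}-I|\ \le\ 4\mu_k.
\]
As $4\mu_0\le\mu_0^{1/2}$, (a) holds with $c=1/(16m)$. All changes after the $k$th map take place in $\Omega_k$ and $f_k(\Omega_k)$. These sets are nested, each compactly contained in its predecessor, and their measures tend to zero. This proves (b) and (c).

It remains to show that $F$ is a causal homeomorphism. Let $k$ be even, $y\in\R^n$, $v\in\bar R(y)^{-1}\Co$ and $z=\bar R(y)v$. By \eqref{eq:framed},
\[
R_k'(f_k(y))\,\ud f_k(y)v=D_kR_kR_{k+1}^{-1}z+D_kR_kR_{k+1}^{-1}(R_{k+1}\bar R^{-1}-I)z.
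\]
The first term is within $\mu_k|z|$ of $\Co$ by Proposition \ref{prop:stage}(c). The second vanishes outside $\Omega_k$, and on $\Omega_k$ its norm is at most $\mu_k|z|$ by \eqref{eq:mu}. Hence
\begin{equation}\label{eq:defect}
\dist\big(R_k'(f_k(y))\,\ud f_k(y)v,\ \Co\big)\le2\mu_k|\bar R(y)v|.
\end{equation}

Now let $\gamma$ be a causal curve for $\bar R^*\eta$, and let $\omega$ be positive at $F(\gamma(s_0))$ for $(\bar R')^*\eta$. By uniform convergence there is a parameter interval around $s_0$ on which, for all large $k$, the covector $\omega$ is non-negative on the cone $R_k'(f_k(\gamma(s)))^{-1}\Co$. On this interval \eqref{eq:defect} gives, for large even $k$,
\[
(\omega\circ f_k\circ\gamma)'\ge-\Lambda\mu_k|\dot\gamma|\qquad\text{a.e.},
\]
with $\Lambda$ independent of $k$. Integrating and letting $k\to\infty$, we see that $\omega\circ F\circ\gamma$ is non-decreasing near $s_0$. By Lemma \ref{lem:criterion}, $F\circ\gamma$ is a causal path. The same argument, applied to the inverse framed maps with odd $k$, shows that $F^{-1}$ preserves causal paths.
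\end{proof}

\section{Construction of the spacetimes}\label{sec:construction}

\subsection{Compressing a cube}
All cubes in this section are closed and axis-parallel. Let $f:(\R^n,g)\to(\R^n,g')$ be a causal homeomorphism. A cube $Q$ is \emph{$(\lambda,G)$-flat} if, near $Q$, the map $f$ is affine with linear part $\lambda\Delta_G$ and $g=\eta$, and if $g'=\eta$ near $f(Q)$.

The next lemma shrinks most of a flat cube while increasing the boost. The larger boost is what allows us to repeat the step with smaller changes of the metrics.

\begin{lemma}\label{lem:compress}
There are $\nu>0$ and $G_*>1$, depending only on $n$, with the following property. Let $Q$ be $(\lambda,G)$-flat with $G\ge G_*$, and put $P=G^\nu$. Then $f$ and $g$ can be changed on a compact subset of $\inte Q$, and $g'$ on its image, so that $f$ remains a causal homeomorphism of continuous metrics and
\begin{itemize}
\item[(a)] $|g-\eta|\le1/P$ on $Q$ and $|g'-\eta|\le1/P$ on $f(Q)$;
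\item[(b)] $g'$ is smooth near every point of $f(Q)$ outside a compact null set;
\item[(c)] $\inte Q$ contains finitely many disjoint $(\lambda/(2P),PG)$-flat cubes of total measure at least $(1-2n/P)|Q|$.
\end{itemize}
\end{lemma}
\begin{proof}
Being a causal homeomorphism is a local property. After a translation and a homothety of the target, we may thus assume that $f=\Delta_G$ and $g=g'=\eta$ on all of $\R^n$. We take $G_*$ so large that $P\ge2$. Put
\[
\kappa_1=\frac12,\qquad\kappa_j=\frac1{2P}\quad(1<j<n),\qquad\kappa_n=\frac1{2P^2},
\]
so that $\Delta_G\diag(\kappa_j)=(2P)^{-1}\Delta_{PG}$.

Let $\varphi$ be smooth and $1$-periodic with mean one, $0\le\varphi\le2P$, and support in $[0,1/P]+\Z$. Let $\psi$ be a periodic primitive of $\varphi-1$. Let $\chi\in C_c^\infty(\inte Q;[0,1])$ equal $1$ on a concentric cube of nearly the same size. Define $h:\R^n\to\R^n$ by
\[
h_j(y)=y_j+\frac1N\chi(y)(1-\kappa_j)\psi(Ny_j).
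\]
Then $\ud h=\diag(\theta_j)+O(1/N)$, where
\[
\theta_j=1+\chi(y)(1-\kappa_j)(\varphi(Ny_j)-1)\in[\kappa_j,2P],
\]
and the error vanishes where $\ud\chi=0$. For large $N$ the map $h$ is a local diffeomorphism equal to the identity outside a compact set, and hence a diffeomorphism.

Consider the set where $\chi=1$ and $Ny_j\notin[0,1/P]+\Z$ for all $j$. For large $N$ its interior contains finitely many disjoint cubes $Q_\alpha$ of total measure at least $(1-2n/P)|Q|$. Near each of them $\ud h=\diag(\kappa_j)$.

Now $\Delta_G\circ h$ is a framed map with
\[
D=\Delta_G\diag(\theta_j),\qquad R=\diag(\theta_j)^{-1}\ud h=I+O(1/N),\qquad R'=I.
\]
Outside $\spt\chi$ and near the cubes $Q_\alpha$, the matrix $D$ is conformal and $R=I$. Everywhere we have $d_1\ge G/2$, $d_n\le2P/G$ and $|\beta_j(D)|\le8\log P$. If $\nu$ is small and $G_*$ is large, the framed map therefore has type
\[
\Big(P^8,\ G^{1/2},\ \inte Q\setminus\bigcup\nolimits_\alpha Q_\alpha\Big),
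\]
and $G^{1/2}\ge P^{8C_0}$. Apply Theorem \ref{thm:correction}. For large $N$, the resulting metrics are within $CG^{-c/2}$ of $\eta$, which is at most $1/P$ after adjusting $\nu$ and $G_*$. Claims (b) and (c) follow from parts (c) and (b) of that theorem, respectively.
\end{proof}

\subsection{The model}

\begin{prop}\label{prop:model}
For every $\eps>0$ there exist $G>1$, continuous metrics $g,g'$ on $\R^n$ with $|g-\eta|,|g'-\eta|\le\eps$, a causal homeomorphism $f:(\R^n,g)\to(\R^n,g')$, and compact sets $E\subset\Gamma\subset(0,1)^n$ such that
\begin{itemize}
\item[(a)] $f=\Delta_G$ and $g=\eta$ outside $\Gamma$, and $g'=\eta$ outside $\Delta_G\Gamma$;
\item[(b)] $|E|\ge1-\eps$, and every neighbourhood of every point of $E$ contains a ball on which $g$ is a marker;
\item[(c)] $g'$ is smooth near almost every point of $\R^n$.
\end{itemize}
\end{prop}
\begin{proof}
Let $G_0=G\ge G_*$ be large, let $\lambda_0=1$, and define
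\[
P_k=G_k^\nu,\qquad G_{k+1}=P_kG_k,\qquad\lambda_{k+1}=\frac{\lambda_k}{2P_k}.
\]
Then $\lambda_kG_k=2^{-k}G$, and $\sum_k1/P_k\to0$ as $G\to\infty$. Enumerate the rational hyperplanes as $\Pi_0,\Pi_1,\dots$.

We construct causal homeomorphisms $f_k:(\R^n,g_k)\to(\R^n,g_k')$ and finite families $\mathcal Q_k$ of disjoint $(\lambda_k,G_k)$-flat cubes. We start with $f_0=\Delta_G$, $g_0=g_0'=\eta$ and $\mathcal Q_0=\{[0,1]^n\}$. Given the $k$th data, do the following in each $Q\in\mathcal Q_k$.

First, choose a closed ball $B\subset\inte Q$ with $|B|\le|Q|/(2P_k)$. Replace $g_k$ on $B$ by a marker $g_B$ from Lemma \ref{lem:marker}, and replace $g_k'$ on $f_k(B)$ by $\lambda_k^2(f_k)_*g_B$. The affine map $f_k$ is still conformal near $Q$. We choose $g_B$ so close to $\eta$ that both changes are at most $1/P_k$.

Second, choose finitely many disjoint cubes of diameter at most $2^{-k}$ in the open set
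\[
\inte Q\setminus\big(B\cup\Pi_k\cup f_k^{-1}(\Pi_k)\big),
\]
of total measure at least $(1-1/P_k)|Q|$. This is possible because $f_k$ is affine on $Q$. These cubes are still $(\lambda_k,G_k)$-flat, and we apply Lemma \ref{lem:compress} to each of them. This defines $f_{k+1},g_{k+1},g_{k+1}'$. The family $\mathcal Q_{k+1}$ consists of the flat cubes provided by the lemma.

Let $E_k$ be the union of $\mathcal Q_k$, and let $E=\bigcap_kE_k$. At step $k$ the metrics are changed by at most $1/P_k$, and only where they equal $\eta$. So they converge uniformly to continuous metrics $g,g'$ within $1/P_0$ of $\eta$. For $j\ge k$ we have $f_j=f_k$ outside $E_k$, and $f_j(Q)=f_k(Q)$ for $Q\in\mathcal Q_k$. The diameters of these $Q$ and $f_k(Q)$ tend to zero uniformly as $k\to\infty$, since $\lambda_kG_k\le G$. Hence $f_k$ and $f_k^{-1}$ converge uniformly, and $f=\lim f_k$ is a homeomorphism with $f(E_k)=f_k(E_k)$. All changes are confined to a compact subset of $(0,1)^n$ and its image, which gives (a). For large $G$ we have
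\[
|E|\ge1-(2n+1)\sum_k\frac1{P_k}\ge1-\eps,\qquad |f(E)|\le\inf_k\lambda_k^n|E_k|=0.
\]

Near any point outside $E$, the triple $(f,g,g')$ coincides with $(f_k,g_k,g_k')$ for some $k$. So $f$ is a causal homeomorphism off $E$. By construction, neither $E_{k+1}$ nor $f(E_{k+1})$ meets $\Pi_k$. Lemma \ref{lem:removable} now shows that $f$ is a causal homeomorphism of $\R^n$.

Each cube of each $\mathcal Q_k$ contains a marker which is never altered afterwards, and this proves (b). Finally, $g'$ is smooth near every point outside the union of $f(E)$ and the countably many null sets from Lemma \ref{lem:compress}(b). This proves (c).
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:cube}]
We may assume that $\eps$ is small. Then the cones of the metrics in Proposition \ref{prop:model} lie in $\{|\dot x|\le2\dot t\}$, so both metrics are globally hyperbolic. The map $f$ is a causal isomorphism. By Lemma \ref{lem:tame}, no point of $E$ is tame for $g$, whereas almost every point of $\R^n$ is tame for $g'$. Every causal isomorphism maps $E$ into the set of non-tame points of $g'$, and hence to a null set.
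\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a small $\eps>0$ and a chart inside $O$ with $g_0=\eta$ at the origin. For small $r$ there is a smooth metric $g_1$ with $|g_1-g_0|\le\eps$, equal to $\eta$ on the coordinate ball $B_r$ and to $g_0$ outside $B_{2r}$. Let $G$ be given by Proposition \ref{prop:model}.

We first create a large boost near the origin, by a Lorentzian version of the slowly rotating map of \cite{ch70}. Choose a smooth function $\theta:\R\to\R$ with $|\theta'|\le\eps$, equal to $0$ on $[\log(r/2),\infty)$ and to $\log G$ near $-\infty$. Set
\[
\Phi(y)=\Delta_{\exp\theta(\log|y|)}\,y,\qquad\Phi(0)=0.
\]
Then $\ud\Phi=\Delta_{\exp\theta(\log|y|)}(I+X(y))$ with $|X|\le\eps$. So $\Phi$ is a local diffeomorphism equal to the identity outside $B_{r/2}$, and hence a diffeomorphism. We extend it to $M$ by the identity. Since boosts preserve $\eta$, we have $|\Phi^*g_1-g_1|\le C\eps$.

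The map $\Phi:(M,\Phi^*g_1)\to(M,g_1)$ is an isometry. Near a small cube $Q=[0,\varrho]^n$ it equals $\Delta_G$, and the two metrics equal $\eta$ near $Q$ and near $\Phi(Q)$, respectively. On $Q$ and $\Phi(Q)$, replace the map and the metrics by those of Proposition \ref{prop:model}, rescaled by $\varrho$. We obtain continuous metrics $g,g'$ within $C\eps$ of $g_0$, and a causal homeomorphism between them which is the identity outside $O$. For small $\eps$ both metrics are globally hyperbolic, by Section \ref{sec:spacetimes}. This proves (1).

Let $E$ be the rescaled copy of the set in Proposition \ref{prop:model}. By Lemma \ref{lem:tame}, none of its points is tame for $g$, and almost every point of $M$ is tame for $g'$. This proves (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The first assertion follows from Lemma \ref{lem:homeo}. The set of points of $E$ at which $F$ has an invertible differential is a countable union of sets on whose images $F^{-1}$ is Lipschitz. These images lie in the null set $F(E)$, so the set itself is null.

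A conformal $C^1$ diffeomorphism either preserves or reverses the causal order, so it preserves tameness in both directions. It would therefore map $E$ to a null set, which is impossible for a $C^1$ diffeomorphism.
\end{proof}

\appendix

\section{Gauss decomposition of a rank-one perturbation}\label{sec:gauss}

\begin{lemma}\label{lem:gauss}
Let $w$ be a vector and $\xi$ a covector, and suppose that the numbers $\pi_j=1+\sum_{l\le j}w_l\xi_l$, $0\le j\le n$, are non-zero. Then $I+w\otimes\xi=L\Theta U$, where $\Theta=\diag(\pi_j/\pi_{j-1})$, the matrix $L$ is lower unipotent, the matrix $U$ is upper unipotent, and
\[
L_{lj}=\frac{w_l\xi_j}{\pi_j},\qquad U_{jl}=\frac{w_j\xi_l}{\pi_j},\qquad j<l.
\]
\end{lemma}
\begin{proof}
We perform Gaussian elimination. Suppose that after $j-1$ steps the remaining block is $(\delta_{kl}+w_k\xi_l/\pi_{j-1})_{k,l\ge j}$, as is the case for $j=1$. Its pivot is $\pi_j/\pi_{j-1}$. Dividing its first column and its first row by the pivot gives the stated entries of $L$ and $U$. The Schur complement has the entries
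\[
\delta_{kl}+\frac{w_k\xi_l}{\pi_{j-1}}\Big(1-\frac{w_j\xi_j}{\pi_j}\Big)=\delta_{kl}+\frac{w_k\xi_l}{\pi_j},\qquad k,l>j,
\]
which completes the induction.
\end{proof}

\end{document}
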